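# A Bruck–Ryser theorem for symmetric coverings and packings with 2-regular excess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francetić, Herke and Horsley asked whether there are infinitely many parameter sets $(v,k,\lambda)$ with $v$ odd for which no symmetric covering with 2-regular excess exists. They asked the same question for cyclic coverings. We answer both questions affirmatively. For every odd $\lambda$ we exclude almost all $k$ with $k-\lambda\equiv0,3\pmod 4$, with no assumption on the cycle type of the excess or on automorphisms. For every $\lambda\ne2$ we exclude point-transitive coverings for almost all $k$. The results also hold for packings, and in particular for symmetric configurations of deficiency two.

## 1. Introduction

A $(v,k,\lambda)$-*covering* (respectively *packing*) is a family of $k$-subsets, called blocks, of a set of $v$ points, such that each pair of points lies in at least (respectively at most) $\lambda\ge1$ blocks. It is *symmetric* if it has $v$ blocks. Put $\varepsilon=1$ for coverings, $\varepsilon=-1$ for packings, and $a=k-\lambda$. We study the parameters
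$$\lambda(v-1)=k(k-1)-2\varepsilon,\qquad\text{equivalently}\qquad k^2=(a+2\varepsilon)+\lambda v. \tag{1}$$
Given $\lambda$ and $\varepsilon$, call $k$ *admissible* if (1) gives an integer $v$. For coverings, every $k\equiv 2\pmod\lambda$ is admissible. If $\lambda$ is odd, then $v$ is odd.

If (1) holds and $k\ge4$, every point of a covering (packing) lies in at least (at most) $k$ blocks. So the point–block incidence matrix $A$ of a symmetric one satisfies
$$AJ=JA=kJ,\qquad AA^T=aI+\lambda J+\varepsilon E. \tag{2}$$
Here $E$ is the adjacency matrix of a loopless 2-regular multigraph, the *excess* (or *leave*). A double edge counts as a 2-cycle. We call any square $0/1$ matrix satisfying (2) a *system*.

### Previous results

Bryant, Buchanan, Horsley, Maenhaut and Scharaschkin [2] showed that a covering with $a\ge3$ and $v$ even can exist only if $a-2$ or $a+2$ is a square. For odd $v$, their argument shows only that $E$ has an odd number of cycles.

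Francetić, Herke and Horsley [5] used the Hasse–Minkowski invariants of $AA^T$ to exclude many particular cycle types, and to exclude cyclic coverings for a finite list of parameters. They excluded no parameter set completely, and they posed the two questions above.

The case $\lambda=1$ has also been studied under other names.

- A $k$-regular bipartite graph of diameter 3 and defect 4 gives a symmetric covering. Feria-Purón, Miller and Pineda-Villavicencio [3] excluded such graphs for $k=6,7$.
- The packings are the configurations $(k^2-k+3)_k$ of deficiency two, whose incidence graphs have girth 6 and excess 4. Kaski and Östergård [11] excluded $33_6$ by computer. For excess 4 and larger girth, see [4].

I know of no earlier result, in any of these settings, that excludes infinitely many parameter sets (1) with $v$ odd and $a\geq 3$.

### New results

"Almost all $k$" means all but $o(X)$ of the integers $k\le X$.

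**Theorem 1.** *Fix an odd $\lambda$ and $\varepsilon=\pm1$. For almost all $k$ with $k-\lambda\equiv 0$ or $3\pmod4$, no system exists.*

This excludes asymptotically half of the admissible $k$, the same proportion as the Bruck–Ryser theorem excludes for projective planes. In particular, for almost all $k\equiv0,1\pmod4$:

- covering all pairs of a $(k^2-k-1)$-set by $k$-sets requires at least $k^2-k$ blocks;
- there is no $k$-regular bipartite graph of diameter 3 on $2(k^2-k-1)$ vertices;
- there is no configuration $(k^2-k+3)_k$.

**Theorem 2.** *Fix $\lambda\ge1$ and $\varepsilon=\pm1$ with $\lambda\neq2\varepsilon$. For almost all $k$, there is no system in which all cycles of $E$ have the same length. In particular there is no point-transitive system, and so no cyclic one.*

Both theorems rest on the following necessary conditions. Let $c_1,\dots,c_t$ be the cycle lengths of $E$, and put
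$$m_d=\#\{i: d\mid c_i\}.$$
Let $\theta_d=2\cos(2\pi/d)$, and let $\Psi_d$ be its minimal polynomial. Write $q\,\|\,n$ if $q\mid n$ and $q^2\nmid n$, and write $(\cdot,\cdot)_q$ for the Hilbert symbol. Call an integer $d\ge3$ *allowed* (for $k$) if no prime $q\ge5$ satisfies
$$q\equiv-1\pmod d\qquad\text{and}\qquad q\,\|\,\Psi_d(-\varepsilon a).$$

**Theorem 3.** *Every system with $v$ odd and $a\ge3$ has the following properties.*

(i) *$m_1$ is odd and $m_2$ is even.*

(ii) *Put*
$$D_+=(-1)^{(m_1-1)/2}\lambda\prod_i c_i,\qquad D_-=(-1)^{m_2/2}\prod_{c_i\text{ even}}c_i .$$
*Then $(a+2\varepsilon,D_+)_q=(a-2\varepsilon,D_-)_q=1$ for all primes $q\ge5$.*

(iii) *If $d\ge3$ and $m_d$ is odd, then $d$ is allowed.*

(iv) *If $\lambda$ is odd, $p>\lambda+2$ is prime and $j\ge1$, then $p^j$ has one of three types:*

- (A) *$p^j$ divides every $c_i$;*
- (B) *$m_{p^j}$ and $m_{2p^j}$ are both even;*
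- (C) *both are odd, $p\mid a-2$, and the cycles with length not divisible by $p^j$ have total length $\lambda+4+(2-2\varepsilon)/\lambda\le\lambda+8$.*

Conditions (ii) and (iii) resemble those of Hughes [9] and Hall–Ryser [7] for designs with automorphisms. Here the cycles of $E$ take the place of an automorphism. For $\lambda=1$, related divisibility constraints between cycles appear in [3].

Sections 2–4 prove Theorem 3, and Sections 5–6 deduce Theorems 1 and 2. The exceptional sets in those two theorems are not made explicit. However, Theorem 3 can be applied to individual parameters, and Section 7 gives two examples.

## 2. The dual excess

A cycle of length $c\geq 2$ has eigenvectors $(\zeta^i)_i$ with eigenvalues $\zeta+\zeta^{-1}$, where $\zeta^c=1$. Hence $E$ has the eigenvalues $2$, $-2$ and $\theta_d$ ($d\ge3$) with multiplicities $m_1$, $m_2$ and $2m_d$. By (2),
$$(\det A)^2=k^2(a+2\varepsilon)^{m_1-1}(a-2\varepsilon)^{m_2}\prod_{d\ge3}\Psi_d(-\varepsilon a)^{2m_d}. \tag{3}$$
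The next lemma is the determinant argument of [2]. It proves Theorem 3(i).

**Lemma 4.** *In any system with $v$ odd, $m_1-m_2$ is odd. If $m_1$ is even, then $a=2$.*

*Proof.* The number of odd cycles is $m_1-m_2$, so it is odd. If $m_1$ is even, then $m_1\ge2$ and $m_2$ is odd. Thus $E$ has both eigenvalues $\pm2$ on $\mathbf 1^\perp$. Since $AA^T$ is positive semidefinite, $a\ge2$. If $a\ge3$, then (3) makes $a^2-4$ a square, which is impossible. ∎

For the rest of Sections 2–4, let $A$ be a system with $v$ odd and $a\ge3$. By (3), $A$ is invertible. Define $F$ by
$$A^TA=aI+\lambda J+\varepsilon F .$$
Then $F$ is a symmetric integer matrix with zero diagonal. Expanding $AA^TA$ in two ways gives
$$EA=AF. \tag{4}$$
So $F$ has the same spectrum as $E$, and $F\mathbf 1=2\cdot\mathbf 1$. A priori, $F$ may have negative entries.

**Lemma 5.** *After reordering points and blocks, $E=E_0\oplus C$ and $F=F_0\oplus C$. Here $C$ is the adjacency matrix of a union of cycles with lengths outside $\{2,3,4,6\}$, and all eigenvalues of $E_0$ and $F_0$ lie in $\{0,\pm1,\pm2\}$.*

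*Proof.* The matrix $G=4I-F^2$ is positive semidefinite. So each row of $F$ has sum 2 and sum of squares at most 4. Its nonzero entries are therefore $(1,1)$, $(2)$ or $(1,1,1,-1)$. Call the index of the row *light* in the first case and *heavy* otherwise. Call $b,u$ *adjacent* if $F_{bu}\ne0$.

If $b$ is heavy, then $G_{bb}=0$, so $Ge_b=0$. If $u\neq u'$ are light, then $G_{uu}=2$ and $-G_{uu'}$ is their number of common neighbours. Also $G\mathbf 1=0$. Thus $G$ is the Laplacian of a multigraph $\Gamma$ in which heavy indices are isolated and light indices have degree 2.

Let a light index $u$ be adjacent to a heavy index $b$. Since $GFe_b=FGe_b=0$, the column $Fe_b$ is constant on each component of $\Gamma$. It therefore equals 1 on the whole $\Gamma$-cycle through $u$. Hence that cycle has length 2 or 3.

Suppose the other neighbour $u'$ of $u$ is light, and let $u''\ne u$ be the other neighbour of $u'$. If $u''$ were light, it would lie on the $\Gamma$-cycle through $u$. Then $(F^2)_{bu'}=F_{bu}+F_{bu''}=2$, contradicting $Ge_b=0$. So $u''$ is heavy.

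It follows that the heavy indices and their neighbours form a union of components of $F$. On this set $G$ has eigenvalues in $\{0,3,4\}$, so $F$ has eigenvalues in $\{0,\pm1,\pm2\}$. All other components of $F$ are cycles. Let $F_0$ consist of this set and the cycles of lengths $3,4,6$. Let $E_0$ consist of the cycles of $E$ of lengths $2,3,4,6$.

For $d\notin\{1,2,3,4,6\}$, the multiplicity of $\theta_d$ in either matrix is twice the number of its remaining cycles with length divisible by $d$. By downward induction on the length, the remaining cycles of $E$ and $F$ have the same lengths. ∎

## 3. Proof of Theorem 3(ii) and (iii)

Fix $d\ge1$, and put $\theta=\theta_d$, $K=\mathbb Q(\theta)$ and $\alpha=a+\varepsilon\theta$. For a symmetric matrix $S$, let $W_S$ be its $\theta$-eigenspace over $K$, with the standard inner product. Put $U_E=W_E\cap\mathbf 1^\perp$ and $U_F=W_F\cap\mathbf 1^\perp$. These equal $W_E$ and $W_F$ unless $d=1$. For $d=1$ we have $W_E\cong U_E\perp\langle v\rangle$, and likewise for $F$.

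By (4), $A$ maps $U_F$ bijectively onto $U_E$. It multiplies inner products by $\alpha$, so
$$U_E\cong\alpha U_F. \tag{5}$$
The common dimension is $m_1-1$, $m_2$ or $2m_d$. It is even, say $2s$. Hence $\det U_E=\det U_F$ modulo squares.

We claim that $U_E\cong U_F$ over the completion of $K$ at any prime $\mathfrak q\nmid6$. If $\theta$ is irrational, both spaces are $W_C$, by Lemma 5.

Otherwise $K=\mathbb Q$ and $\mathfrak q=q\ge5$. The orthogonal projection onto $W_{E_0}$ is a polynomial in $E_0$ with coefficients in $\mathbb Z[1/6]$. So $W_{E_0}\otimes\mathbb Q_q$ is spanned by an orthogonal summand of the standard $\mathbb Z_q$-lattice, and such a summand is unimodular. The same holds for $F_0$. The two lattices have the same rank and the same determinant modulo squares. As $q$ is odd, they are isometric. Add $W_C$, and cancel $\langle v\rangle$ by Witt's theorem if $d=1$. This proves the claim.

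Scaling a form $U$ of dimension $2s$ by $\alpha$ multiplies its Hasse invariant by $(\alpha,(-1)^s\det U)$. So (5) and the claim give
$$(\alpha,(-1)^s\det U_E)_{\mathfrak q}=1\qquad(\mathfrak q\nmid 6). \tag{6}$$

For $d=1$, the indicator vectors of the cycles give $\det U_E=v\prod c_i$ modulo squares. Also $(a+2\varepsilon,\lambda v)_q=1$ by (1). For $d=2$, the alternating vectors on the even cycles give $\det U_E=\prod_{c_i\text{ even}}c_i$. This proves (ii).

Now let $d\ge3$ and $\zeta=e^{2\pi \sqrt{-1}/d}$. Each cycle of length $c$ divisible by $d$ contributes to $U_E$ the orthogonal vectors
$$(\zeta^i+\zeta^{-i})_i\qquad\text{and}\qquad\big((\zeta-\zeta^{-1})(\zeta^i-\zeta^{-i})\big)_i .$$
Their squared lengths are $2c$ and $2c(4-\theta^2)$. If $m_d$ is odd, (6) therefore reads $(\alpha,\theta^2-4)_{\mathfrak q}=1$. So $\alpha$ is a local norm from $K(\sqrt{\theta^2-4})=\mathbb Q(\zeta)$.

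Let $q\ge5$ be a prime with $q\equiv-1\pmod d$. Every prime of $K$ above $q$ is inert in $\mathbb Q(\zeta)$, so $\alpha$ has even valuation at each of them. Hence $q$ has even exponent in $N_{K/\mathbb Q}(\alpha)=\pm\Psi_d(-\varepsilon a)$. This proves (iii). ∎

## 4. Proof of Theorem 3(iv)

Note that $p\ge5$. Let $\sigma$ rotate each cycle of $C$ whose length $c$ is divisible by $p^j$ through $c/p$ steps, and let it fix all other indices. By Lemma 5, $\sigma$ permutes both the points and the blocks. Its sets $P'$ of fixed points and $B'$ of fixed blocks have the same size $v'$. If $v'=0$ we have type (A), so assume $v'>0$. Let $A',E',F'$ be the restrictions of $A,E,F$ to these sets. By (4), $E'A'=A'F'$.

**Step 1: rows indexed by $P'$ and columns indexed by $B'$ are $\sigma$-invariant.**

Let $M$ be the submatrix of $A$ whose rows are $P'$ and whose columns form one rotated cycle. Let that cycle have length $c$ and adjacency matrix $T$. By (4), $E'M=MT$. So every row of $M$ lies in the sum of those eigenspaces of $T$ whose eigenvalues also occur in $E'$.

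These eigenspaces are spanned by vectors $(\zeta^i)_i$, where $\zeta^c=1$ and the order of $\zeta$ is not divisible by $p^j$. Such $\zeta$ satisfy $\zeta^{c/p}=1$, so the rows are invariant. The same argument applies to columns, since every eigenvalue of $F'$ is some $\theta_d$ with $p^j\nmid d$.

**Step 2: $A'$ is a system.**

Let $r_x$ and $s_b$ be the row and column sums of $A'$. By Step 1, they are all congruent to $k$ modulo $p$.

The blocks through two points of $P'$ form a $\sigma$-invariant set of size at most $\lambda+2<p$. So they all lie in $B'$. The dual statement also holds, because the entries of $F$ have absolute value at most 2. Hence
$$A'A'^T=\operatorname{diag}(r_x-\lambda)+\lambda J+\varepsilon E',\qquad A'^TA'=\operatorname{diag}(s_b-\lambda)+\lambda J+\varepsilon F' .$$
Comparing the two expansions of $A'A'^TA'$ gives
$$(r_x-s_b)(A_{xb}-\lambda)=0\qquad(x\in P',\ b\in B'). \tag{7}$$
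If $\lambda>1$, all the $r_x$ and $s_b$ are therefore equal.

Suppose that $\lambda=1$ and they are not all equal. The matrix $E'$ commutes with $A'A'^T$ and with $J$, and so with $\operatorname{diag}(r_x)$. Each row of $E'$ has a nonzero off-diagonal entry, so each value of $r_x$ occurs at least twice. The same holds for $s_b$.

Let $\mu$ be the largest of all the sums. Let $P_1\subseteq P'$ and $B_1\subseteq B'$ consist of the indices with sum $\mu$, and let $P_2,B_2$ be their complements. Since $\sum r_x=\sum s_b$ and $|P'|=|B'|$, both $P_2$ and $B_2$ are nonempty. By symmetry we may assume $P_1\neq\emptyset$. Then $P_1,P_2,B_2$ each have at least two elements.

By (7), each point of $P_1$ lies in each block of $B_2$, and each point of $P_2$ lies in each block of $B_1$. Two points share at most three blocks, and dually. So $|B_1|,|B_2|\le3$, and $\mu\le6$. But any $b\in B_2$ then satisfies $2\le s_b\le\mu-p\le1$, a contradiction.

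Thus $A'$ is a system with the same $\lambda$ and $\varepsilon$, and with block size $k'\equiv k\pmod p$.

**Step 3: parity.**

As $\lambda$ is odd, $v'$ is odd. The graph $E'$ has $m_1-m_{p^j}$ cycles, of which $m_2-m_{2p^j}$ are even. Apply Lemma 4 to $A'$ and use (i). This gives $m_{p^j}\equiv m_{2p^j}\pmod2$, and shows that $k'=\lambda+2$ if these numbers are odd. In that case $p$ divides $k-k'=a-2$, and (1) gives $v'=\lambda+4+(2-2\varepsilon)/\lambda$. ∎

## 5. The sieve argument

Fix $\lambda\ne2\varepsilon$, and assume $k\ge\lambda+3$. Let $f$ be one of
$$f_1(x)=x-\lambda-2,\qquad f_2(x)=x^2-x+\lambda-2\varepsilon .$$
Thus $f_1(k)=a-2$ and $f_2(k)=\lambda v$. The discriminant $\Delta$ of $f_2$ is either 5 or negative, so it is not a square.

Let $\rho(n)$ be the number of roots of $f$ modulo $n$. For $p\nmid2\Delta$ we have $\rho(p^j)=\rho(p)$. This value is $1$ for $f_1$ and $1+(\frac\Delta p)$ for $f_2$. Implied constants may depend on $\lambda$.

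**Proposition 6.** *Fix an integer $D\ne0$. For almost all $k$, there is no odd divisor $n>1$ of $f(k)$ such that*

- *every prime factor of $n$ is allowed for $k$, and*
- *$(a+2\varepsilon,Dn)_q=1$ for all primes $q\ge5$.*

### 5.1 Tools

We use Mertens' estimates, the convergence of $\sum_p\chi(p)/p$ for nonprincipal Dirichlet characters $\chi$, and three standard theorems.

*Selberg's sieve* [6, Theorem 4.1]. Let $\mathcal A$ be a finite set with subsets $\mathcal A_q$ indexed by some primes $q<z$. For squarefree products $d$ of these primes, write $|\bigcap_{q\mid d}\mathcal A_q|=Z\prod_{q\mid d}g(q)+R_d$. Suppose that $0\le g(q)\le2/3$, and that $\sum_{w\le q<w'}g(q)\log q\le\kappa\log(w'/w)+\kappa$ whenever $2\le w\le w'$. Then the number of elements in no $\mathcal A_q$ is
$$\ll_\kappa Z\prod_q(1-g(q))+\sum_{d<z^2}3^{\omega(d)}|R_d| .$$

*The Bombieri–Vinogradov theorem* [10, Chapter 17], in the weak form
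$$\sum_{d\le y^{1/3}}\Big|\pi(y;d,-1)-\frac{\operatorname{li}y}{\varphi(d)}\Big|\ll \frac{y}{(\log y)^3}.$$

*Weil's bound* for Kloosterman sums [10, Chapter 11]:
$$|S(r,s;y)|\le\tau(y)\gcd(r,s,y)^{1/2}y^{1/2}.$$

We also use an elementary consequence of the Chinese remainder theorem.

**(∗)** Suppose that for each prime $q$ in some set we are given a union of residue classes modulo $q^2$, of density $g(q)$, and that $\sum g(q)=\infty$. Fix $r$. Then the density of the integers lying in at least $r$ of these unions with $q\le Q$ tends to 1 as $Q\to\infty$.

If $d\ge 3$ and $q\equiv-1\pmod d$ is prime, then $\Psi_d$ has $\varphi(d)/2$ simple roots modulo $q$. They are $\xi+\xi^{-1}$, where $\xi\in\mathbb F_{q^2}$ has order $d$. So the condition $q\,\|\,\Psi_d(-\varepsilon a)$ defines a union of classes of $k$ modulo $q^2$, of density
$$g_d(q)=\frac{\varphi(d)(q-1)}{2q^2}.$$
Hence (∗) has the following two consequences.

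**(E1)** A fixed $d\ge3$ is allowed only for a set of $k$ of density zero.

**(E2)** Fix a nonsquare integer $D$ and a sign. For almost all $k$, some prime $q\ge5$ has $q\,\|\,a\pm2$ and $(\frac Dq)=-1$. For this prime, $(a\pm2,D)_q=-1$.

### 5.2 Small allowed primes are rare

**Lemma 7.** *For each $\eta>0$ there is $\delta\in(0,1/100)$ with the following property. For all large $X$, at most $\eta X$ integers $k\le X$ have an allowed odd prime $p\le X^\delta$ dividing $f(k)$.*

*Proof.* Call an odd prime $p$ *exceptional* if, for some $i$ with $2^i\ge p^3$, the number of primes $q\equiv-1\pmod p$ in $(2^i,2^{i+1}]$ is not within a factor 2 of
$$\frac{\operatorname{li}2^{i+1}-\operatorname{li}2^i}{p-1}.$$
Such a prime contributes $\gg2^i/(ip)$ to the Bombieri–Vinogradov sum at $y=2^i$ or at $y=2^{i+1}$. Therefore
$$\sum_{p\text{ exceptional}}\frac1p\ll\sum_i i^{-2}<\infty .$$

A prime $p\le X$ divides $f(k)$ for at most $4X/p$ values $k\le X$. So for a suitable constant $P$, the exceptional primes in $(P,X]$ account for at most $\eta X/3$ values of $k$. By (E1), the primes $p\le P$ account for $o(X)$ values.

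Now let $p\le X^\delta$ be non-exceptional. The integers $k$ with $p\mid f(k)$ lie in at most two progressions modulo $p$. Sieve each progression by the conditions $q\,\|\,\Psi_p(-\varepsilon a)$, for primes $q\equiv-1\pmod p$ with $2p^3<q<X^{1/20}$. Here $Z=X/p$ and $|R_d|\le d^2$.

For $2^i\ge p^3$, the sum of $g_p(q)$ over the primes $q\equiv -1 \pmod p$ in $(2^i,2^{i+1}]$ is $\asymp1/i$, with absolute constants. So the sieve applies with an absolute $\kappa$. The number of $k\le X$ for which $p$ is allowed and divides $f(k)$ is therefore
$$\ll\frac Xp\Big(\frac{\log p}{\log X}\Big)^{\gamma}+X^{1/2},$$
for an absolute $\gamma>0$. Summing over $p\le X^\delta$ gives $O(\delta^\gamma X)+o(X)$. Take $\delta$ small enough. ∎

### 5.3 Divisors slightly larger than $X$

The next proof follows Hooley's method [8].

**Lemma 8.** *Let $2\le z\le X^{1/100}$ and $X\le Y\le X^{1.1}$. There are $O(X/\log z)$ pairs $(k,n)$ such that $k\le X$, $Y<n\le2Y$, $n\mid f_2(k)$, and $n$ has no prime factor below $z$.*

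*Proof.* The form
$$\phi(U,V)=nU^2+(2k-1)UV+\frac{f_2(k)}nV^2$$
has discriminant $\Delta$. So there are integers with $xy'-x'y=1$ such that
$$\phi(U,V)=h(xU+x'V,\;yU+y'V),$$
where $h$ belongs to a fixed finite set of forms of discriminant $\Delta$. In particular, $n=h(x,y)$.

Factor $h=L_1L_2$ into independent complex linear forms. We may assume that $|L_1(x,y)|\asymp|L_2(x,y)|\asymp\sqrt Y$. This is automatic if $\Delta<0$. If $\Delta>0$, it is achieved by applying a power of a fixed automorph of $h$ of infinite order.

The roots of $\phi(U,1)$ are
$$-\frac{L_i(x',y')}{L_i(x,y)}=\frac{1-2k\pm\sqrt\Delta}{2n}=O(X/Y).$$
Hence $\max(|x|,|y|)\asymp\sqrt Y$, and $|x'|,|y'|\le H$ for some fixed $H\asymp X/\sqrt Y$. Enlarge the finite set of forms so that it is closed under $h(U,V)\mapsto h(-V,U)$. We may then assume $|x|\le y$. Thus $y\asymp\sqrt Y$ and $H\ll y$. The data $(h,y,x,y')$ determine $(k,n)$.

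Fix $h$ and $y$, and let
$$\mathcal A=\{(x,y'):\ |x|\le y,\ |y'|\le H,\ xy'\equiv1\ (\mathrm{mod}\ y)\}.$$
For $\gcd(d,y)=1$, the number of its elements with $x\equiv x_0\pmod d$ is
$$\frac{4H\varphi(y)}{dy}+O(y^{0.51}). \tag{8}$$

To see this, write $x=x_0+dw$. Both $w$ and $y'$ run over intervals of length $O(y)$. Expand their counting functions in additive characters modulo $y$. The zero frequency gives the main term, up to $O(1)$. Each other frequency $(r,s)$, with $|r|,|s|\le y/2$, contributes
$$\ll\frac{|S(r\bar d,s;y)|}{(1+|r|)(1+|s|)},$$
where $d\bar d\equiv1\pmod y$. Weil's bound now gives (8).

Sieve $\mathcal A$ by the conditions $p\mid h(x,y)$, for primes $p<z$ not dividing $2\Delta h(1,0)y$. Here $g(p)=\rho(p)/p$ and $R_d\ll2^{\omega(d)}y^{0.51}$. We have
$$\prod(1-g(p))\ll\frac{(y/\varphi(y))^2}{\log z}.$$
So the number of surviving elements is
$$\ll\frac H{\log z}\cdot\frac y{\varphi(y)}+z^3y^{0.51}.$$
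The function $y/\varphi(y)$ has bounded mean. Summing over $h$ and over $y\ll\sqrt Y$ gives $O(X/\log z+X^{0.9})$. ∎

### 5.4 Proof of Proposition 6

Fix $\eta\in(0,1)$ and take $\delta$ from Lemma 7. Put $z=X^\delta$ and $\beta=\eta\delta$. We show that, for large $X$, only $O(\eta X)$ integers $k\le X$ have a divisor $n$ as in the proposition.

By Lemma 7, we may assume that all prime factors of $n$ exceed $z$. If $f=f_1$, then $n\le X$. If $f=f_2$, apply Lemma 8 to $O(\beta\log X)$ dyadic ranges. It shows that divisors $n\in(X,X^{1+\beta}]$ account for $O(\beta X/\delta)=O(\eta X)$ values of $k$. It remains to treat $n\le X$ and $n>X^{1+\beta}$.

Choose $r$ with $2^{-r}\le\eta\beta^2$. Next choose $Q>|\Delta|+5$ and then $e\geq 2$, and put $M=\prod_{p\le Q}p^e$. If $Q$ and $e$ are large enough, all but a proportion $\eta$ of the classes of $k$ modulo $M$ satisfy both of the following conditions.

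1. There are distinct primes $q_1,\dots,q_r\le Q$, not dividing $6D\Delta$, with $q_i\,\|\,a+2\varepsilon$.
2. $p^e\nmid f(k)$ for every prime $p\le Q$.

Condition 1 is provided by (∗), and condition 2 by the fact that $\rho(p^e)/p^e\to0$ as $e\to\infty$.

Fix such a class and such primes $q_i$. It suffices to bound the number of remaining $k$ in this class by $O(\eta X/M)+o(X)$, with the $O$-constant independent of all these choices.

For large $X$ we have $z>Q$, so $\gcd(n,M)=1$. The Hilbert symbol condition then prescribes the values
$$\Big(\frac n{q_i}\Big)=\Big(\frac D{q_i}\Big)\qquad(1\le i\le r).$$
On integers coprime to $M$, any prescription of these $r$ symbols has an indicator function of the form $2^{-r}\sum_\chi\pm\chi$. Here $\chi$ runs over the $2^r$ products of the characters $(\frac{\cdot}{q_i})$. If $\chi$ is nontrivial, then $\chi$ and $\chi\cdot(\frac\Delta\cdot)$ are both nonprincipal. Consequently
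$$\sum_p\frac{\chi(p)\rho(p)}p\quad\text{converges for nontrivial }\chi. \tag{9}$$

**Case $n\le X$.** The number of $k$ is at most
$$\sum_n\rho(n)\Big(\frac X{Mn}+1\Big).$$
There are $o(X)$ possible $n$, and each has $\rho(n)\le2^{1/\delta}$. So the terms $+1$ contribute $o(X)$.

By positivity, we may extend $\sum\rho(n)/n$ to all $n>1$ that are composed of primes in $(z,X]$ and have the prescribed symbols. The extended sum equals
$$2^{-r}\sum_\chi\pm\Bigg(\prod_{z<p\le X}\Big(1+\rho(p)\sum_{j\ge1}\frac{\chi(p)^j}{p^j}\Big)-1\Bigg).$$
The trivial character contributes $O(2^{-r}\delta^{-2})=O(\eta)$. By (9), every other character contributes $o(1)$. This gives the required bound.

**Case $n>X^{1+\beta}$.** Write $f(k)=u_0un$, where $u_0$ is the largest divisor of $f(k)$ composed of primes at most $Q$. By condition 2, both $u_0$ and the residues of $f(k)/u_0$ modulo the $q_i$ are constant on our class. So the symbols $(\frac u{q_i})$ are prescribed. Also $u\le2X^{1-\beta}$ and $\gcd(u,M)=1$.

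Put $z_1=X^{\beta/10}$, so $z_1\le z$. Given $u$, the integer $k$ lies in one of $\rho(u)$ classes modulo $Mu$. Moreover, $f(k)$ has no prime factor $p\in(Q,z_1)$ with $p\nmid u$. By the sieve, the number of such $k$ is $O(XV\,w(u)/M)$, where
$$V=\prod_{Q<p<z_1}\Big(1-\frac{\rho(p)}p\Big),\qquad w(u)=\frac{\rho(u)}u\prod_{p\mid u}\Big(1-\frac{\rho(p)}p\Big)^{-1}.$$
The sieve remainder is $O(z_1^3)$ in each class. It is absorbed for large $X$, because $X/(Mu)\ge X^\beta/(2M)$.

Extend $\sum w(u)$ to all $u$ that are composed of primes in $(Q,X]$ and have the prescribed symbols. The extended sum equals
$$2^{-r}\sum_\chi\pm\prod_{Q<p\le X}\Big(1+\sum_{j\ge1}\chi(p)^jw(p^j)\Big).$$
Each Euler factor is $1+\chi(p)\rho(p)/p+O(p^{-2})$. For trivial $\chi$, the product is $O(V^{-1}\beta^{-2})$. For every other $\chi$, it stays bounded as $X\to\infty$ by (9), whereas $V\to0$. So the number of $k$ is
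$$O(2^{-r}\beta^{-2}X/M)+o(X)=O(\eta X/M)+o(X).$$

Since $\eta$ was arbitrary, the proposition follows. ∎

## 6. Proofs of Theorems 1 and 2

For a nonzero integer $2^su$ with $u$ odd, put $\psi(2^su)=(-1)^{(u-1)/2}$. This function is completely multiplicative. In the setting of Theorem 3,
$$\psi(D_+D_-)=(-1)^{m_4}\psi(\lambda v). \tag{10}$$
Indeed, let $\Pi$ be the product of the odd $c_i$. Modulo squares, $D_+D_-=(-1)^{(m_1-1+m_2)/2}\lambda\Pi$. Summing the odd and even cycle lengths separately gives
$$v\equiv(m_1-m_2)+(\Pi-1)+2(m_2-m_4)\pmod4,$$
and (10) follows.

**Proof of Theorem 1.** Let $\lambda$ be odd, and consider a system with $a\ge3$. Call a prime *large* if it exceeds $\lambda+8$. We make two observations about powers of large primes.

First, if $p^j$ has type (A) or (C), then $m_p=m_{p^j}$. For type (C), this holds because the cycles with length not divisible by $p^j$ are shorter than $p$. So $m_p$ is odd, and $p$ is allowed by Theorem 3(iii).

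Second, types (A) and (C) cannot both occur, even for different large primes. Type (C) provides a cycle of length at most $\lambda+8$, and type (A) forbids one.

Modulo squares, write $D_+=Dn$. Here $D$ is squarefree with no large prime factor, and $n$ is a product of distinct large primes. There are only finitely many possibilities for $D$.

The exponent of a large prime $p$ in $D_+$ is $\sum_{j\geq 1}m_{p^j}$. So each prime factor of $n$ has a power of type (A) or (C). By the two observations, all prime factors of $n$ are allowed, and $n$ divides either $\lambda v=f_2(k)$ or $a-2=f_1(k)$. Theorem 3(ii) and Proposition 6 now give $n=1$, provided $k$ lies outside a fixed set of density zero.

It follows that every large prime $p$ also has even exponent $\sum_{j\geq1}m_{2p^j}$ in $D_-$. If type (C) does not occur among the large primes, every term of this sum is even. If it does occur, then type (A) does not. In that case $m_{2p^j}\equiv m_{p^j}\pmod 2$ for all $j$, and we use $n=1$.

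Thus $D_+$ and $D_-$ lie in finitely many square classes. Remove a further set of $k$ of density zero. By (E2) and Theorem 3(ii), $D_+$ and $D_-$ are then squares. By (E1) and Theorem 3(iii), $m_4$ is even. So (10) gives $\lambda v\equiv1\pmod4$.

On the other hand, (1) gives $\lambda v\equiv a^2+a+3\pmod4$ for odd $\lambda$. Hence $a\equiv1$ or $2\pmod4$. ∎

**Proof of Theorem 2.** Assume $a\ge3$. If $v$ is even, then exactly one of $m_1-1$ and $m_2$ is odd. By (3), one of $a\pm2$ is a square. Such $k$ have density zero.

Suppose $v$ is odd and all cycles have length $n$. Then $n>1$ is odd and divides $f_2(k)$. Every prime $p\mid n$ has $m_p=m_1$, which is odd, so $p$ is allowed. Also $D_+=\pm\lambda n$ modulo squares. Apply Theorem 3(ii) and Proposition 6 with $D=\pm\lambda$. ∎

## 7. Two explicit cases

**There is no symmetric $(218555,468,1)$-covering.** Here $a=467$ is prime, and we have the prime factorisations
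$$a+2=7\cdot67,\qquad a-2=3\cdot5\cdot31,\qquad v=5\cdot43711.$$
None of $4$, $5$, $62$ is allowed, as the primes $467$, $269$, $61$ show:
$$\Psi_4(-467)=-467,\qquad\Psi_5(-467)=269\cdot809,\qquad\Psi_{62}(-467)\equiv-49\cdot61\pmod{61^2}.$$
For the last value, use $\Psi_{62}(-x)=-(g_{16}+g_{15})$, where $g_1=1$, $g_2=x$ and $g_{i+1}=xg_i-g_{i-1}$. At $x=467$, one finds $g_{15}\equiv3473$ and $g_{16}\equiv3237\pmod{61^2}$.

Type (C) would require $p\in\{5,31\}$, with the cycles of length not divisible by $p^j$ having lengths 2 and 3. Then $m_p$ and $m_{2p}$ would both be odd, contrary to Theorem 3(iii). Type (A) is possible only for $p=43711$.

So, modulo squares, $D_+$ is a product of some of $-1,2,3,43711$, and $D_-$ is a product of some of $-1,2,3$. On the first list, $\psi$ agrees with $(\frac\cdot7)$. On the second, it agrees with $(\frac\cdot{31})$. Theorem 3(ii) therefore gives $\psi(D_+)=\psi(D_-)=1$. Since $m_4$ is even and $v\equiv3\pmod4$, this contradicts (10).

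**There is no configuration $555_{24}$.** Here $\lambda=1$, $\varepsilon=-1$ and $a=23$. Two points share at most one block, and dually. So $E$ and $F$ are simple 2-regular graphs. They are cospectral, so they have the same cycle lengths, and we may take $E=F$.

We first exclude even cycles, using Baer's argument for involutions [1]. Suppose $2^j>1$ is the largest power of 2 dividing a cycle length. Let $\sigma$ be the half-turn of all cycles with length divisible by $2^j$. It acts on the $\theta_d$-eigenspace as $-1$ if $2^j\mid d$, and as $1$ otherwise. Hence it commutes with $A$.

Step 2 of Section 4 now applies with $p=2$, because no two points lie in two common blocks. So the fixed elements form a system with $v'=k'^2-k'+3$. Each moved point $x$ is nonadjacent to $\sigma x$ in $E$. It therefore lies on exactly one fixed block, the block through $x$ and $\sigma x$. Thus $v-v'=v'(k-k')$, which simplifies to $k-3=(k'-1)^2$. This is impossible for $k=24$.

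So all cycles are odd. Hence $D_-=1$, $m_4=0$, and type (C) does not occur. We have $555=3\cdot5\cdot37$, and 5 is not allowed because $\Psi_5(23)=19\cdot29$. Modulo squares, $D_+$ is therefore a product of some of $-1,3,37$. On these numbers, $\psi$ agrees with $(\frac\cdot7)$. Since $7\,\|\,a-2$, Theorem 3(ii) gives $\psi(D_+)=1$. As $555\equiv3\pmod4$, this contradicts (10).
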